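# The optimal remainder in the subcritical interpolation inequalities on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deficit in the sharp ultraspherical Gagliardo–Nirenberg–Sobolev inequality controls the square of the entropy. We find the best constant in this estimate for every subcritical exponent, in dimension $n=2$ and in all real dimensions $n\ge3$. This covers every sphere $\mathbb S^n$ with $n\ge2$. For $n\ge1$ and $1<p\le2+\frac4{n+6}$, a range that includes the logarithmic Sobolev inequality, we also find the optimal parameter in the stronger inequality of Dolbeault and Esteban.

## 1. Introduction

Let $n\ge1$ be real and $\rho=\sqrt{1-z^2}$. Let $\nu$ be the probability measure on $[-1,1]$ proportional to $\rho^{n-2}dz$, and $Lu=\rho^2u''-nzu'$. Norms refer to $\nu$. Set $2^*=2n/(n-2)$ if $n>2$ and $2^*=\infty$ otherwise. For $u\in H^1(\nu)\setminus\{0\}$ put
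$$
\mathsf i=\int\rho^2|u'|^2d\nu,\qquad \mathsf e=\frac{\|u\|_p^2-\|u\|_2^2}{p-2},
$$
with $\mathsf e=\frac12\int u^2\log(u^2/\|u\|_2^2)\,d\nu$ if $p=2$. The main theorem of Dolbeault and Zhang [DZ], proved there by a parabolic method, is the sharp inequality
$$
\mathsf i\ge n\,\mathsf e\qquad(1\le p\le2^*,\ p<\infty).\tag{1}
$$
It goes back to [MW, BE, BV, Bec, Ben].

### Previous improvements

For a parameter $\alpha$, let $\varphi_\alpha$ solve
$$
\varphi'(s)=1+\frac{\alpha\,\varphi(s)}{1-(p-2)s},\qquad\varphi(0)=0 .
$$
Building on [De, DEKL], Dolbeault and Esteban [DE] proved on the sphere that
$$
\mathsf i\ge n\,\|u\|_p^2\,\varphi_\alpha\big(\mathsf e/\|u\|_p^2\big)\tag{2}
$$
holds with
$$
\alpha=\gamma^\#:=\frac{(p-1)\,(2n^2+1-(n-1)^2p)}{(n+2)^2},
$$
whenever this number is nonnegative. For $p>2$ they deduce $\mathsf i-n\mathsf e\ge\frac n2\gamma^\#\,\mathsf e^2/\|u\|_p^2$. Nonlinear flows give further improvement functions for $2<p<2^*$ [DE, BDS]. Define
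$$
\boxed{\ \gamma=\frac{(n+1)(p-1)\,\big(2n-(n-2)p\big)}{(n+2)(n+3)}\ }
$$
The functions obtained in [DE] by linear or nonlinear flows all have $\varphi''(0)\le\frac{n(n+3)}{(n+1)(n+2)}\gamma<\gamma$.

Frank [F] proved quartic stability in $H^1$ with a non-explicit constant. The fourth-order expansion at the constants, which shows that nothing larger than $\gamma$ is possible, is due to him. Brigati, Dolbeault and Simonov [BDS] obtained explicit, non-optimal stability constants. Bou Dagher and Dolbeault [BD] studied the range of $\alpha$ in (2) as a phase transition problem, with $\alpha\le\gamma^\#$ as their sufficient condition. Two recent papers treat related but different inequalities: [CLL] has an $L^2$ remainder on the circle, and [WZ] a sharp inequality with three Lebesgue norms.

### Results

We prove that the local obstruction $\gamma$ is the global optimal constant. Put $q_0=\frac4{n+6}$ and $\|u\|_*=\max(\|u\|_2,\|u\|_p)$.

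**Theorem 1.** *Let $n=2$ or $n\ge3$, and $1<p<2^*$. Then*
$$
\mathsf i-n\,\mathsf e\ \ge\ \frac{n\gamma}2\,\frac{\mathsf e^2}{\|u\|_*^2},\tag{3}
$$
*and the constant is optimal. The same holds for every real $n\ge1$ if $1<p\le2+q_0$.*

At $p=1$ and $p=2^*$ we have $\gamma=0$, and (3) reduces to (1).

**Theorem 2.** *Let $n\ge1$ and $1<p\le2+q_0$. Then (2) holds for all $u$ if and only if $\alpha\le\gamma$.*

These theorems have the following consequences.

* For $p=2$ and $\|u\|_2=1$,
$$
\int u^2\log u^2\,d\nu\le\frac2\gamma\log\Big(1+\frac\gamma n\,\mathsf i\Big),\qquad\gamma=\frac{4(n+1)}{(n+2)(n+3)},
$$
and $\gamma$ cannot be increased. For $n=1,2$ this replaces $\gamma^\#=\frac13,\frac7{16}$ by $\frac23,\frac35$.

* For $2<p\le2+q_0$ and $\theta>0$, the inequality
$$
\|u\|_p^2\le\Big(\|u\|_2^2+\frac{p-2}{n\theta}\,\mathsf i\Big)^\theta\|u\|_2^{2(1-\theta)}
$$
is (2) with $\alpha=(p-2)(1/\theta-1)$. So it holds exactly when $\theta\ge\frac{p-2}{p-2+\gamma}$. In this range of $p$, this decides when the transition in [BD] occurs at the spectral threshold.

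* Substituting $n\mathsf e=\mathsf i-(\mathsf i-n\mathsf e)$ in (3) gives quartic $H^1$ stability with the optimal leading constant:
$$
\mathsf i-n\mathsf e\ge\frac{\gamma\,\mathsf i^2}{2(n\|u\|_*^2+\gamma\,\mathsf i)} .
$$

* For integer $n$, all these inequalities hold for arbitrary $H^1$ functions on $\mathbb S^n$, where they are optimal. For $n\ge2$ they also hold on every closed connected $n$-manifold with $\mathrm{Ric}\ge n-1$ and normalized volume. Indeed, symmetrization onto $([-1,1],\nu)$ preserves the distribution of $|u|$ and does not increase the Dirichlet energy [BM].

Some restrictions on the parameters are necessary; see Section 7.

The *carré du champ* estimates lose a constant factor in a Cauchy–Schwarz step. We replace that step by an exact Pohozaev-type identity, (15), for monotone solutions of the Euler–Lagrange equation. We control its sign through bounds on $uu''/(u')^2$.

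### Notation

Throughout, $1<p<2^*$ and
$$
N=n+2,\quad q=p-2,\quad k=\frac{n(p-1)}N,\quad j=k-1,\quad a=p-2k=\frac{4-(n-2)q}N>0,
$$
$$
c=\frac1{n+1}-\frac k{n+3},\qquad\lambda=a+(n+1)c,\qquad b=Nj+4k-2a .
$$
We use the following relations freely:
$$
Nj=nq-2,\quad q-a=2j,\quad q+a=\frac{4k}n,\quad a=1-k+\frac{2k}n,
$$
$$
(n+1)c=1-k+\frac{2k}{n+3}=a-\frac{3(q+a)}{2(n+3)},\qquad\frac{n\gamma}{n+1}=\frac{Nka}{n+3},\qquad\gamma^\#=ka-\frac{k^2}{n^2}.
$$

## 2. Optimality and reduction to an ODE

### Optimality

As in [F], take $u=1+\varepsilon z+\beta\varepsilon^2(z^2-\frac1{n+1})$, and put $\delta=\varepsilon^2/(n+1)$. Since $\int z^2d\nu=\frac1{n+1}$ and $\int z^4d\nu=\frac3{(n+1)(n+3)}$, Taylor expansion gives
$$
\frac{\mathsf i}n=\delta+\frac{4(n+1)\beta^2}{n+3}\delta^2,
$$
$$
\mathsf e=\delta+\frac{2n\beta(\beta+p-1)-\frac12(p-1)(n+p)}{n+3}\delta^2+o(\delta^2).
$$
For $\beta=k/2$ we get $\mathsf i-n\mathsf e=\frac{n\gamma}2\mathsf e^2+o(\mathsf e^2)$. As $\varphi_\alpha(s)=s+\frac\alpha2s^2+o(s^2)$, both optimality claims follow. Since $\varphi_\alpha$ increases with $\alpha$, it remains to prove (3), and (2) with $\alpha=\gamma$.

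### The key estimate

For $\mu>0$ and $\Lambda=n+\mu$ consider
$$
Lu+Pu=0,\qquad P=\Lambda\,\frac{u^q-1}q\quad(P=\Lambda\log u\ \text{ if }q=0).\tag{4}
$$

**Proposition 3.** *Let $u\in H^1(\nu)$ be a nonnegative, nondecreasing, nonconstant weak solution of (4), and let $I=\mathsf i/\|u\|_2^2$.*

*(A) If $n\ge1$ and $q\le q_0$, then $\gamma I\le\mu$.*

*(B) If $n=2$ or $n\ge3$, and $q\ge q_0$, then $\gamma I\le\mu+\dfrac{\mu^2}{2n}+\dfrac{q\mu I}n$.*

### Proof of the theorems, assuming Proposition 3

Let
$$
F(\mu)=\sup\{\Lambda\mathsf e-\mathsf i:\ \|u\|_p=1\}.
$$
The embedding $H^1(\nu)\subset L^r(\nu)$ is compact for $r<2^*$, so the supremum is finite and attained. The function $F$ is convex, and $F(0)=0$ by (1). For almost every $\mu$, $F'(\mu)$ equals the value of $\mathsf e$ at any maximizer.

In the variable $\arccos z$, the measure $\nu$ is log-concave and symmetric about the midpoint. Hence intervals containing an endpoint are isoperimetric [Bo], and monotone rearrangement does not increase $\mathsf i$. We may therefore take a nonnegative, nondecreasing maximizer.

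For $q\ne0$ it solves $-Lu+\frac\Lambda qu=Cu^{p-1}$, where
$$
C=\mathsf i+\frac\Lambda q\|u\|_2^2=\frac\Lambda q-F
$$
has the sign of $q$. So a multiple of it solves (4). The same is true for $q=0$. Proposition 3 now applies with $I=\mathsf i/(1-q\mathsf e)$. Its conclusions are trivial for constant maximizers.

*Case $q\le q_0$.* Part (A) and $\mathsf i=\Lambda F'-F$ give
$$
(\gamma\Lambda+q\mu)F'\le\mu+\gamma F .
$$
Write $\varphi=\varphi_\gamma$. Then $\varphi''=\gamma(1-qs)^{-2-\gamma/q}$, or $\gamma e^{\gamma s}$ if $q=0$. For $\mu=n(\varphi'(s)-1)$ define $F_0(\mu)=\Lambda s-n\varphi(s)$. This function satisfies the differential inequality above with equality, and $\gamma\Lambda+q\mu=n(1-qs)\varphi''(s)>0$.

Gronwall's lemma gives $F\le F_0$. For any $u$ with $\|u\|_p=1$, the choice $s=\mathsf e$ yields (2). This proves Theorem 2.

Moreover $\varphi''\ge\gamma$ if $q\ge0$, and $\varphi''\ge\gamma(1-qs)^{-3}$ if $q<0$. Integrating twice gives $\varphi(s)-s\ge\frac\gamma2s^2/\max(1,1-qs)$, which is (3).

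*Case $q\ge q_0$.* Let $\Delta=F-\frac{\mu^2}{2n\gamma}$. Part (B) reads
$$
\Big(\gamma-\frac{q\mu}n\Big)\mathsf i\le\Big(\mu+\frac{\mu^2}{2n}\Big)(1-q\mathsf e).
$$
Where $\Delta'>0$ we have $0<1-q\mathsf e<1-\frac{q\mu}{n\gamma}$. Hence $\gamma\mathsf i\le\mu+\frac{\mu^2}{2n}$ there, which means $\Lambda\Delta'\le\Delta$. Thus $\Delta'\le\Delta_+/n$ almost everywhere. Since $\Delta(0)=0$, we get $\Delta\le0$. Choosing $\mu=n\gamma\mathsf e$ gives (3). ∎

Sections 3–6 prove Proposition 3.

## 3. Pointwise bounds

### Regularity

The weak equation gives
$$
\rho^nu'(z)=\int_z^1Pu\,\rho^{n-2}=-\int_{-1}^zPu\,\rho^{n-2}.\tag{5}
$$
Fix $r\in(2,2^*)$ with $r\ge p$. Monotonicity and $u\in L^r$ give $u\le C(1-z)^{-\ell}$ with $\ell=\frac n{2r}$. Then (5) gives $u'\le C(1-z)^{-\ell(r-1)}$ near $1$. Since $\ell(r-2)<1$, finitely many iterations show that $u$ is bounded.

By (5), $u$ is smooth on $\Omega=\{z\in[-1,1]:u(z)>0\}$, including any endpoint in $\Omega$. Since $P$ is nondecreasing and changes sign, $u'>0$ on $\Omega$.

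If $u$ vanishes at $z_0=\inf\Omega$, then (5) gives $u'\le C|P|u$ near $z_0$. For $p\ge2$ this contradicts Osgood's lemma. So either $\Omega=[-1,1]$, or we are in the *degenerate case*:
$$
p<2,\qquad\Omega=(z_0,1],\qquad u'\le Cu^{p-1}\ \text{ near }z_0.\tag{6}
$$

### A first-order system

On $\Omega$ define
$$
y=\frac{u'}u,\quad v=\frac1y,\quad h=zy,\quad g=\rho^2y^2,\quad\sigma=\frac{uu''}{(u')^2},\quad\tau=\sigma-k,\quad m=\frac\mu N,
$$
and
$$
R(\sigma)=\sigma(p-2\sigma),\qquad Q(\sigma)=R+\tau(\sigma-1)=k+(p-1-k)\sigma-\sigma^2 .
$$
A dot denotes $v\,\frac d{dz}$. We have $v'=1-\sigma$, $P=nh-g\sigma$ and $\dot P=\Lambda+qP$. Therefore
$$
\dot h=1+(\sigma-1)h,\qquad\dot g=2(\sigma-1)g-2h,\qquad g\dot\sigma=Nh\tau+gR-\mu.\tag{7}
$$
In particular, $h\tau=m$ at each endpoint $\pm1$ that lies in $\Omega$.

**Lemma 4.** *We have $0\le\sigma\le\sigma_0:=\max(1,p/2)$.*

*Proof.* Differentiating (4) gives
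$$
(\rho^Nu'')'=-\rho^n\big(\mu+(p-1)P\big)u'.
$$
The right side can change sign only from $+$ to $-$. Also $\rho^Nu''=\rho^n(nzu'-Pu)$ vanishes at both ends of $\Omega$. Hence $\sigma\ge0$.

In the degenerate case, convexity gives $0<v\le z-z_0$. So $\sigma=1-v'<1$ at points arbitrarily close to $z_0$. Otherwise $\sigma(-1)<k<\sigma_0$. Consequently a component of $\{\sigma>\sigma_0\}$, with ends $z_1<z_2$, has $z_1$ interior and $\sigma(z_1)=\sigma_0$.

Let $\Theta=N(\sigma_0-k)h+gR(\sigma_0)$. It equals $Nah/2$ if $p\ge2$ and $2h-qP$ if $p<2$. By (7), $\Theta(z_1)\ge\mu$. Since $R(\sigma_0)\le0$, this forces $h(z_1)>0$. Then $h$ and $\Theta$ increase strictly on $[z_1,z_2]$, so $\Theta(z_2)>\mu$.

If $z_2<1$, this gives $\dot\sigma(z_2)>0$, which is impossible. If $z_2=1$, it contradicts $\mu=Nh\tau\ge\Theta(1)$. ∎

**Lemma 5.** *If $p\ge2$, then $h\tau\le m$, and*
$$
N\tau^2\le m\big(2ka-b\tau-(N+4)\tau^2\big)\le\frac{mp^2}2.\tag{8}
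$$

*Proof.* The concave functions $R$ and $Q$ are nonnegative at $0$ and $p/2$, hence on $[0,p/2]$. The function $\eta=z\tau-mv$ vanishes at $\pm1$, and by (7)
$$
(\rho^N\eta)'=\rho^N\big(\tau+hR+m(\sigma-1)\big).
$$
On a component of $\{\eta>0\}=\{h\tau>m\}$, the function $\tau$ has a constant sign and
$$
\tau(\rho^N\eta)'\ge\rho^N(\tau^2+mQ)>0 .
$$
So $\rho^N\eta$ is strictly monotone there, yet vanishes at both ends. Hence $h\tau\le m$.

Next, by Lemma 4,
$$
B:=2R+N\tau(\sigma-1)=\big(n-(n-2)\sigma\big)(p-1-\sigma)\ge0 .
$$
Consider a positive maximum or a negative minimum of $\tau$, and differentiate the last equation in (7). The quantity $\tau(N\tau\dot h+R\dot g)$ equals $\tau g\ddot\sigma$ if the point is interior, and $-(N+2)h\tau\dot\sigma$ if it is an endpoint. In both cases it is nonpositive, and $gR=\mu-Nh\tau$. This yields
$$
N\tau^2+2\mu\tau(\sigma-1)\le h\tau B\le mB .
$$
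Equivalently, $N\tau^2\le m(4R-B)$, where $4R-B=2ka-b\tau-(N+4)\tau^2$. The values of $\tau$ satisfying this inequality form an interval containing $0$. So it holds everywhere. Finally $4R\le p^2/2$. ∎

## 4. Integral identities

Define
$$
[\Phi]=\|u\|_2^{-2}\int_\Omega\Phi\,\rho^2u^2\,d\nu,\qquad\mathcal D\Phi=g\dot\Phi+\big((1+\sigma)g-Nh\big)\Phi .
$$
Since $(\rho^Nuu'\Phi)'=\rho^nu^2\,\mathcal D\Phi$, we have $[\mathcal D\Phi]=0$ whenever the boundary terms vanish. Put
$$
E=R+\tau(3\sigma-1)=\Big(\sigma-\frac{n-1}nk\Big)^2+\gamma^\# .
$$
From (7),
$$
\begin{aligned}
\mathcal D1&=(1+\sigma)g-Nh,\\
\mathcal D\tau&=g\big(a\sigma+\tau(1-\sigma)\big)-\mu,\\
\mathcal Dh&=g+2gh\sigma-Nh^2,\\
\mathcal D(h\tau)&=g\tau+a\,gh\sigma-\mu h,\\
\mathcal D(\rho^2)&=\rho^2\big((1+\sigma)g-(N+2)h\big),
\end{aligned}\tag{9}
$$
and
$$
\begin{aligned}
\mathcal Dg&=(3\sigma-1)g^2-(N+2)gh,\\
\mathcal D(g\tau)&=g^2E-2gh\tau-\mu g,\\
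\mathcal D(y^2\tau)&=y^2(gE-\mu).
\end{aligned}\tag{10}
$$
In the degenerate case the boundary terms for (9) vanish, because $u,u'\to0$ and $\sigma$ is bounded. We use (10) only for $p>2$. Its last line is the classical *carré du champ* identity.

Set
$$
X=[g],\quad t=\frac{[g\tau]}X,\quad V=\frac{[g\tau^2]}X,\quad J=\frac{2[gh\sigma]}X,\quad\bar\sigma=k+t .
$$
Then $V\ge t^2$, $0\le\bar\sigma\le\sigma_0$ and $[h^2]=I-X$. The first four lines of (9) give
$$
N[h]=(1+\bar\sigma)X,\tag{11}
$$
$$
\mu[1]=(a\bar\sigma-jt-V)X,\tag{12}
$$
$$
N[h^2]=(1+J)X,\qquad NI=(n+3+J)X,\tag{13}
$$
$$
t+\tfrac a2J=m(1+\bar\sigma).\tag{14}
$$
Integrating $(z\rho^nu^2)'$ gives $(n+1)[1]+2[h]=n$. Therefore
$$
\frac{n\mu}{(n+1)X}=a\bar\sigma-jt-V+\frac{2m(1+\bar\sigma)}{n+1},
$$
$$
\frac{n\gamma I}{(n+1)X}=ka+\frac{2k}{n+3}\big(m(1+\bar\sigma)-t\big).
$$
Subtracting, we obtain the main identity:
$$
\boxed{\ \frac n{n+1}\,\frac{\mu-\gamma I}X=2cm(1+\bar\sigma)+\lambda t-V\ }\tag{15}
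$$
For $p\ge2$, averaging (8) gives
$$
NV\le m\big(2ka-bt-(N+4)V\big).\tag{16}
$$

## 5. Proof of Proposition 3(A)

In this section $q\le q_0$. Let $\chi=0$ if $p<2$ and $\chi=1$ if $p\ge2$.

**Lemma 6.** *On $\Omega$ we have $\tau\ge mzv-\chi\,m\rho^2(\sigma-1)$.*

*Proof.* Regard $z$ and $v$ as independent variables, and set
$$
s=mzv,\qquad d=1+\chi m\rho^2,\qquad w=\frac{j+s}d,\qquad\partial=\partial_z-w\,\partial_v .
$$
Then $\partial w=\frac md\big(v+(2\chi-1)zw\big)$. The claim is that $\omega=\sigma-1-w$ is nonnegative along the solution. We have $v'=-w-\omega$, and (7) gives
$$
\omega'=\Big(\frac{Nz}{\rho^2}+\phi\Big)\omega+\frac\Xi v,\qquad\Xi(z,v)=R(1+w)-Nmv(v+\chi zw)-v\,\partial w,\tag{17}
$$
with $\phi$ continuous on $\Omega$.

The function $\omega$ vanishes at each endpoint $\pm1$ in $\Omega$. In the degenerate case it cannot be negative throughout a right neighbourhood of $z_0$. Indeed, since $v\to0$, we would have $\sigma\le k'$ near $z_0$ for some $k'<p-1$. Then $u'u^{-k'}$ would be nonincreasing there, contradicting (6).

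So $\omega$ vanishes at both ends of any component of $\{\omega<0\}$. By (17), with integrating factor $\rho^Ne^{-\int\phi}$, the function $\Xi(z,v(z))$ is negative at some point of this component and positive at a later point. We rule this out by showing that its derivative is negative at each of its zeros in the component.

As a polynomial in $v$, $\Xi$ is quadratic with negative leading coefficient, and its constant term $R(1+j/d)$ is positive. So $\partial_v\Xi<0$ at a zero with $v>0$. The derivative along the solution is then $\partial\Xi-\omega\,\partial_v\Xi<\partial\Xi$. Also $1+w>\sigma\ge0$. It therefore suffices to show:
$$
\Xi=0,\quad v>0,\quad w>-1\quad\Longrightarrow\quad\partial\Xi\le0 .
$$

*The case $p<2$.* Here $\Xi=Q(1+w)-(N+1)mv^2$. The function $Q$ is concave, with $Q(0)>0$ and $Q(1)=q<0$. So $\Xi=0$ implies $w<0$. Using $Q(k+s)-sQ'(k+s)=ka+s^2$, we get at such a zero
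$$
v\,\partial\Xi=mv^2\big(q-1-k+(n+1)w\big)+w(ka+s^2)<0 .
$$

*The case $p\ge2$.* With $\psi=v+zw$,
$$
\Xi=(1+w)(q-2w)-\Big(N+\frac1d\Big)mv\psi .
$$
At a zero we have $\psi>0$. Otherwise $w\ge q/2$ and $z<0$, so that $q/2\le dw<j<q/2$, which is absurd.

Let $\kappa=4-(n+1)q$. From $\partial w=m\psi/d$, $\partial\psi=mz\psi/d$ and $\partial d=-2mz$,
$$
\partial\Xi=-\frac{m\psi}{d^2}\,(d\kappa+3j+6s).
$$
Since $0\le q\le q_0$, we have $\kappa\ge\frac{20}{n+6}\ge5q$, $j\ge-\frac23$, and
$$
\kappa+3j\ge\frac{26n+4}{N(n+6)},\qquad\kappa-3j\ge\frac{14n+76}{N(n+6)}.\tag{18}
$$

Suppose that $d\kappa+3j+6s<0$. Then $s<0$ and
$$
-w>\xi(d):=\frac\kappa6-\frac j{2d}>0 .
$$
The function $f(\xi)=(1-\xi)(2+q/\xi)$ is decreasing for $\xi>0$, and $\Xi=0$ gives $f(-w)>(N+\frac1d)|s|$. Hence
$$
W(d):=\frac16\Big(N+\frac1d\Big)(d\kappa+3j)-f(\xi(d))<0 .
$$

We show that in fact $W>0$ on $[1,\infty)$. We have
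$$
W'(d)=\frac{N\kappa}6+\frac j{2d^2}\Big(1+\frac q{\xi^2}\Big).
$$
This is positive if $j\ge0$. If $j<0$, then $(d\xi)^2\ge\kappa|j|/3$, so $W'\ge\frac{10}7-\frac13-\frac3{10}>0$. Finally, by (18),
$$
\begin{aligned}
3N(n+6)\,W(1)&\ge(n+3)(13n+2)-\frac{(3n^2+17n-2)(26n+100)}{7n+38}\\
&=\frac{13n^3+39n^2-48n+428}{7n+38}>0 .
\end{aligned}
$$
This contradiction proves the lemma. ∎

We now show that the right side of (15) is nonnegative. The last line of (9) gives
$$
(N+2)[\rho^2h]=[\rho^2g(1+\sigma)]\ge0.\tag{19}
$$

**The case $p<2$.** Here $k<1$, and Lemmas 4 and 6 give $s\le\tau\le1-k\le\lambda/2$. So $\lambda\tau-\tau^2\ge\lambda s-s^2$, and by (19)
$$
X(\lambda t-V)\ge\lambda m[\rho^2h]-m^2[\rho^2z^2]\ge-\tfrac14m^2[1].
$$
The second line of (9) gives
$$
Nm[1]\le(a+1-k)X\le2aX\le8(n+1)cX .
$$
Hence $\lambda t-V\ge-2cm$, and (15) is nonnegative.

**The case $2\le p\le2+q_0$.** Lemma 6, (19) and $\sigma-1\le q/2$ give
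$$
Xt\ge\frac m{N+2}\big[\rho^2g\,\big(2-(n+3)(\sigma-1)\big)\big]\ge0 .
$$
The quotient
$$
\frac{Nc}a=\frac{N\,\big(4n+6-n(n+1)q\big)}{(n+1)(n+3)\big(4-(n-2)q\big)}
$$
decreases in $q$. At $q_0$ it equals $\frac{N(13n+18)}{16(n+1)(n+3)}\ge\frac23$. Thus $c>0$, so $k\le2$, and therefore $Nc(1+k)\ge ka$.

Moreover $\lambda\ge a+(1-k)_+$, so $-b\le(N+4)\lambda$. Now (16) gives
$$
V\le\frac{m(2ka-bt)}{N+(N+4)m}\le\frac{2kam}N+\lambda t\le2cm(1+\bar\sigma)+\lambda t .
$$
By (15), this proves (A). ∎

## 6. Proof of Proposition 3(B)

Now $q\ge q_0$, and $n=2$ or $n\ge3$. By (13) and (15), the claim is equivalent to
$$
\mathcal G:=2c(1+\bar\sigma)+\frac{\lambda t-V}m+\frac{n+3+J}{n+1}\Big(q+\frac\mu{2I}\Big)\ge0 .
$$

### 6.1 Preliminary estimates

We have $J\ge-1$ by (13), and $J\ge-2t/a$ by (14). From $q\ge q_0$ and $n\ge2$,
$$
Na\le\min(4,8q),\qquad Nb=(n^2+8n-4)q+2n-12\ge0 .
$$
So (16) gives
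$$
t\ge0\quad\Longrightarrow\quad\frac Vm\le\frac{2ka}N\le\frac{16n(n+10)}{N^3(n+6)}\,q\le\frac34q.\tag{20}
$$

The first two lines of (10) give
$$
(J+\mu)X=[g^2K],\qquad K=\sigma^2+\frac{p-1}{n+4}\big(n-2(n-2)\sigma\big).\tag{21}
$$

**An estimate for $\lambda\ge0$ and $x:=-t>0$.** Since
$$
0\le\lambda=2a-\frac{6k}{n(n+3)}<\frac{2\gamma^\#}k,
$$
we have $E\ge\gamma^\#>0$. The last line of (10) and the Cauchy–Schwarz inequality give $\mu I\ge\gamma^\#I^2$. Therefore
$$
q+\frac\mu{2I}\ge\tilde q:=q+\frac{\gamma^\#}2 .
$$
Maximizing over $\sigma$, and using $\sqrt{4+3q}\le2+\frac34q$,
$$
\frac{3\sigma-1}E\le\frac{3k\frac{n-1}n-1+\sqrt{4+3q}}{2\gamma^\#}\le\frac M{\gamma^\#},\qquad M:=\frac12+\frac32k-\frac38a .
$$
Since $h\tau\le m$, the second line of (10) gives $[g^2E]\le(N+2)mX$. The first line then gives $[gh]\le mXM/\gamma^\#$. Thus $\frac a2J\le m(a+kaM/\gamma^\#)$, and (14) yields
$$
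\frac tm\ge-x-\frac q4-\frac{3a}8-\frac{k^2M}{n^2\gamma^\#}.
$$
Combine this with (16), $V\ge x^2$ and $J\ge2x/a$. We obtain
$$
\mathcal G\ge\mathcal A-\mathcal Lx+\frac{n+6}Nx^2\ge\mathcal A-\frac{N\mathcal L_+^2}{4(n+6)},\tag{22}
$$
where
$$
\mathcal A=2c(1+k)-\frac{2ka}N-\lambda\Big(\frac q4+\frac{3a}8+\frac{k^2M}{n^2\gamma^\#}\Big)+\frac{n+3}{n+1}\tilde q,
$$
$$
\mathcal L=2c+\lambda+\frac bN-\frac{2\tilde q}{(n+1)a}=\frac nN(q+2a)+\frac2{n+1}\Big(1-\frac{\tilde q}a\Big).
$$

### 6.2 Dimensions $n\ge3$

Here $(n+1)c\ge\frac34a-\frac14q$ and $\bar\sigma\le3$. Therefore $\lambda\ge-q/4$ and
$$
\mathcal G\ge\Big(1+\frac J{n+1}\Big)q+\frac{\lambda t-V}m.\tag{23}
$$
Also, $\lambda\ge0$ exactly when $q\le q_1:=\frac{4n+9}{n^2+n-3}$.

**Case 1: $\lambda\ge0$, $t\ge0$.** By (20), (23) and $J\ge-1$, we have $\mathcal G\ge(\frac n{n+1}-\frac34)q\ge0$.

**Case 2: $\lambda<0$, $t\le0$.** Here $J\ge0$, so (8) and (23) give $\mathcal G\ge q-\frac{(q+2)^2}{2N}$. This concave function of $q$ is nonnegative at $4/n$ and at $4$. Since $4/n<q_1<q<4$, we are done.

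**Case 3: $\lambda<0$, $t>0$.** Here $j>0$ and $Na<\frac{3Nk}{n(n+3)}\le\bar\sigma$. Using $n-2(n-2)\sigma\ge-(n-2)^2\sigma^2/n$ and $(p-1)(n-2)\le N$,
$$
K\ge\frac{4(n+1)}{n(n+4)}\sigma^2\ge\frac3N\sigma^2 .
$$
The Cauchy–Schwarz inequality and (12) give
$$
[g^2\sigma^2]\ge\frac{\bar\sigma^2X^2}{[1]}\ge\frac{\mu\bar\sigma X}a .
$$
By (21), $\frac a2J\ge\frac m2(3\bar\sigma-Na)\ge m\bar\sigma$. So $J\ge0$, and $t\le m$ by (14). Now (20) and (23) give $\mathcal G\ge q-\frac14q-\frac34q=0$.

**Case 4: $\lambda\ge0$, $t<0$.** We use (22). Here $\frac{13}{15}\le k\le2$. From $\lambda\le2\gamma^\#/k\le2a$ and $q+a\le\frac{n+3}{n+1}k$,
$$
\lambda\Big(\frac q4+\frac{3a}8\Big)\le\frac{n+3}{n+1}\,\frac{\gamma^\#}2+\frac{a^2}4 .
$$
From $k(n-2)\le n$ and $Na\le4$,
$$
2c(1+k)\ge\frac{3(1+k)a-3q}{2(n+1)}\ge\frac{2ka}N+\frac{a^2}4-\frac{3q}{2(n+1)} .
$$
Hence
$$
\mathcal A\ge\Big(1+\frac1{2(n+1)}\Big)q-\frac{2kM}{n^2}.
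$$

Next, $\tilde q/a\ge\frac{71}{72}$. This is clear if $q\ge a$. Otherwise $k/n^2\le a/6$, so $\gamma^\#/(2a)\ge\frac{13}{36}$, while $q/a\ge\frac58$. Since $\frac nN(q+2a)\ge\frac{4k}N$, it follows that $\mathcal L\le1.02\,\frac nN(q+2a)$.

By (22), it now suffices to prove
$$
T_1+T_2:=\frac{2kM}{n^2}+\frac{1.05\,n^2(q+2a)^2}{4N(n+6)}\le\Big(1+\frac1{2(n+1)}\Big)q\quad\text{on }[q_0,q_1].\tag{24}
$$
The left side is convex in $q$, so we check the endpoints.

At $q=q_0$,
$$
\frac{T_1}q=\frac{(n+10)(2n^2+19n-6)}{2nN^2(n+6)}\le\frac{2.1}n,
$$
because $2.2n^3+3n^2-66.4n+160.8$ is positive and increasing for $n\ge3$. Also
$$
\frac{T_2}q=1.05\,\frac{n^2}{N^3}\Big(\frac{n+18}{n+6}\Big)^2\le1.05\cdot\frac2{27}\cdot\frac{49}9<0.425 .
$$

At $q=q_1$ we have $a\le q/7$, $M\le\frac72$ and $nq\le7$. With $N(n+6)\ge14n$, these give $T_1/q\le2/n$ and $T_2/q<0.22$.

Since $\frac{2.1}n-\frac1{2(n+1)}\le0.575$ for $n\ge3$, (24) follows.

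### 6.3 Dimension $n=2$

Here
$$
N=4,\quad a=1,\quad q=2k-1,\quad c=\frac{5-3k}{15},\quad\lambda=2-\frac35k,\quad b=8k-6,\quad k\ge\frac34 .
$$

**Case 1: $k\le\frac{10}3$, $t\ge0$.** If $c\ge0$, then (20) and $J\ge-1$ give $\mathcal G\ge\frac43q-\frac34q>0$. If $c<0$, then $q>\frac73$ and $|c|\le\frac13$, so
$$
\mathcal G\ge\frac43q-\frac{4+q}3-\frac{1+q}4>0 .
$$

**Case 2: $k\le\frac{10}3$, $t<0$.** In (22) we have $\mathcal L=\frac12+\frac1{12}(4-k)^2$, so $\mathcal L^2/8<\frac14$. Moreover $M=\frac32k+\frac18$ and
$$
\mathcal A=-\frac54+\frac{361}{120}k-\frac{37}{120}k^2-k\,\frac{\lambda M}{4-k}.
$$
On $[\frac34,2]$ use $\frac{\lambda M}{4-k}\le\frac M2$. On $[2,\frac{10}3]$ use $\frac{\lambda M}{4-k}\le\frac43$, which is the inequality $108k^2-511k+610\ge0$, with negative discriminant. Each resulting lower bound for $\mathcal A$ is a concave quadratic that exceeds $0.36$ at both ends of its interval. Hence $\mathcal G>0$.

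**Case 3: $k>\frac{10}3$.** Put $x=-t$ and $S=1+\bar\sigma=1+k-x$. Then (14) reads $J=\frac12\mu S+2x$, and (21) gives $[g^2\sigma^2]\le(J+\mu)X$. Using (11)–(13) and $V\ge x^2$,
$$
\begin{aligned}
0&\le X^{-1}\Big[\big((1+2x)g\sigma-4xh-\mu\big)^2\Big]\\
&\le J+4x^2+\mu\big((1+2x)^2-\bar\sigma-2x(\bar\sigma-1)+jx-x^2\big)\\
&=\tfrac12(1+2x)\big((4+5\mu)x-\mu(k-3)\big).
\end{aligned}
$$
Here $1+2x=p-2\bar\sigma>0$, because $\sigma\le p/2$ with strict inequality near $-1$. Therefore $x>0$ and
$$
\mu S\le4\mu+4(1+\mu)x.\tag{25}
$$
By (16),
$$
V\le\frac{\mu(q+1)}{16}+\frac{q\mu x}{2(2+\mu)} .
$$
Put $r=q-\frac{17}3>0$ and $\delta=\frac1{12}\mu(1-\mu)_+\le\frac1{48}$. Dropping the term $\mu/(2I)$ from $\mathcal G$,
$$
m\mathcal G\ge\mu S\Big(\frac{q\mu}{24}-\frac{3q-7}{60}\Big)+\Big(\frac{3r}{10}-q\delta\Big)x+\frac{17q-3}{48}\mu\ \ge\ rH_1+H_0,
$$
where
$$
H_1=\frac{(5\mu-6)\mu S}{120}+\Big(\frac3{10}-\delta\Big)x+\frac{17}{48}\mu,\qquad H_0=\frac{35}{18}\mu-\frac{\mu S}6-\frac{17}3\delta x .
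$$
By (25) and $(6-5\mu)(1+\mu)\le\frac{121}{20}$,
$$
H_1\ge\Big(\frac3{10}-\frac1{48}-\frac{121}{600}\Big)x+\Big(\frac{17}{48}-\frac15\Big)\mu\ge\frac3{40}x+\frac\mu{12}.
$$
Substituting $S=\frac{13}3+\frac r2-x$ in $H_0$, we arrive at
$$
m\mathcal G\ge\frac3{40}rx+\frac{11}9\mu-\frac{\mu(11-17\mu)_+}{36}\,x .
$$
The subtracted coefficient of $x$ is at most $\min(\frac1{20},\frac{11}{36}\mu)$. If $r\ge\frac23$, the first term absorbs the last. If $r\le\frac23$, then $x\le k\le\frac{11}3$, and the second term absorbs it.

This proves (B), and completes the proofs of Theorems 1 and 2. ∎

## 7. Limits of the results

**Theorem 2 does not extend to all subcritical $p$.** For $p>2$, test (2) on functions concentrating at $z=1$. Scaling forces $q+\alpha\le2p/n$. For $\alpha=\gamma$ this means
$$
p\le2+\frac{4n+6}{n(n+1)}.
$$
We do not determine where, between $2+\frac4{n+6}$ and this value, Theorem 2 stops holding. Both exponents, like $2^*$, equal $2+\frac4n+O(n^{-2})$ as $n\to\infty$.

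**Inequality (3) fails for $n=1$ and large $p$.** If it held along a sequence $p\to\infty$, we would get
$$
\mathsf i\ge\frac{(\|u\|_\infty^2-\|u\|_2^2)^2}{12\,\|u\|_\infty^2}.
$$
For $u=1+\varepsilon(\arccos^2z-\pi^2/3)$ and $\varepsilon\downarrow0$, this gives $9\ge\pi^2$, which is false.

For non-integer $n<3$ and $p>2+\frac4{n+6}$, and for $n<1$, we make no claim about (3).

## References

[BE] D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123 (1985).

[Bec] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993).

[Ben] A. Bentaleb, *Inégalité de Sobolev pour l'opérateur ultrasphérique*, C. R. Acad. Sci. Paris 317 (1993).

[BM] P. Bérard, D. Meyer, *Inégalités isopérimétriques et applications*, Ann. Sci. École Norm. Sup. 15 (1982).

[BV] M.-F. Bidaut-Véron, L. Véron, *Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations*, Invent. Math. 106 (1991).

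[Bo] S. Bobkov, *Extremal properties of half-spaces for log-concave distributions*, Ann. Probab. 24 (1996).

[BD] E. Bou Dagher, J. Dolbeault, *Interpolation inequalities on the sphere and phase transition: rigidity, symmetry and symmetry breaking*, arXiv:2210.16878.

[BDS] G. Brigati, J. Dolbeault, N. Simonov, *Logarithmic Sobolev and interpolation inequalities on the sphere: constructive stability results*, Ann. Inst. H. Poincaré C 41 (2024).

[CLL] L. Chen, N. Lam, G. Lu, *Sharp uniform stability of the logarithmic Sobolev inequality on finite cycles and stability of the cubic Sobolev inequality*, arXiv:2610.05347.

[De] J. Demange, *Improved Gagliardo–Nirenberg–Sobolev inequalities on manifolds with positive curvature*, J. Funct. Anal. 254 (2008).

[DE] J. Dolbeault, M. J. Esteban, *Improved interpolation inequalities and stability*, arXiv:1908.08235.

[DEKL] J. Dolbeault, M. J. Esteban, M. Kowalczyk, M. Loss, *Improved interpolation inequalities on the sphere*, arXiv:1309.7931.

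[DZ] J. Dolbeault, A. Zhang, *Parabolic methods for ultraspherical interpolation inequalities*, arXiv:2202.07041.

[F] R. L. Frank, *Degenerate stability of some Sobolev inequalities*, Ann. Inst. H. Poincaré C 39 (2022).

[MW] C. E. Mueller, F. B. Weissler, *Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the n-sphere*, J. Funct. Anal. 48 (1982).

[WZ] G. Wang, M. Zhang, *Sharp Gagliardo–Nirenberg inequalities under curvature–dimension conditions*, arXiv:2612.16749.
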